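\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ltwo}[1]{\left\| #1 \right\|_{L^2}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}

\title{A short proof of stick-slip behavior for an interface in a periodic
elastic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearly flat interface in a periodic elastic medium is modeled by the equation
$g_t=-(-\Delta)^{1/2}g+\varphi(x,g)+F$. Dondl and Bhattacharya showed that
stationary solutions exist up to a critical force $F^*\ge0$, and that above it
they give way to a space-time periodic solution, unique up to a shift in time.
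We give a short, self-contained proof under the same hypotheses. One
application of Schauder's theorem, on a set of monotone profiles that does not
depend on $F$, produces the pinned and the moving interfaces together. The
initial value problem is never solved.
\end{abstract}

\section{Introduction}

A phase boundary in a solid with defects typically stays at rest under a small
load and starts to move once the load passes a threshold. This is a standard
explanation for the hysteresis that persists at slow loading rates. The present
paper is concerned with the mathematical form of this statement for a periodic
medium, and aims to prove it with as few tools as possible.

The idea is visible in the one-dimensional model $\dot g=\varphi(g)+F$ with a
$1$-periodic force $\varphi$. If $\varphi+F$ is positive, the solution has the
form $g(t)=h(vt)$, where $v$ is the average velocity and
\begin{equation}\label{eq:ode}
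v\,h'=\varphi(h)+F,\qquad h(z+1)=h(z)+1,\qquad h\text{ nondecreasing}.
\end{equation}
If instead $\varphi+F$ vanishes at some $y_0$, the interface is pinned. But then
the staircase $h(z)=y_0+\lfloor z\rfloor$ solves \eqref{eq:ode} with $v=0$. Once
jumps are allowed, sticking and slipping are thus described by the same problem
for the pair $(h,v)$. One can try to solve it without knowing which of the two
occurs.

We carry this out for the equation
\begin{equation}\label{eq:model}
g_t=-(-\Delta)^{1/2}g+\varphi(x,g)+F
\end{equation}
on the $n$-dimensional torus, which Dondl and Bhattacharya~\cite{DB} obtain as a
model of a nearly flat martensitic phase boundary. We take the model as given.
Their main result is the existence of a threshold force, together with the
existence and uniqueness of a space-time periodic solution above it
\cite[Theorems~3.6 and~3.7, Proposition~3.8]{DB}. Their proof follows that of
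Dirr and Yip~\cite{DY} for the Laplacian. It first treats the initial value
problem, using viscosity solutions, analytic semigroups and an energy estimate.
It then constructs solutions in four ways: by minimization for $F=0$, by a
limit for $F=F^*$, by sub- and supersolutions for $0<F<F^*$, and as fixed points
of a return map for $F>F^*$. The last step requires a return time that is
finite and depends continuously on the initial state.

Related results based on the long-time behavior of an order-preserving flow are
due to Baesens and MacKay~\cite{BM} for Frenkel--Kontorova chains, and to
Ogiwara and Nakamura~\cite{ON} for a model of crystal growth. Monneau and
Patrizi~\cite{MP} use viscosity solutions to obtain a continuous, monotone
effective velocity for the Peierls--Nabarro model. Closest to our approach is
the work of Katriel~\cite{Ka} on discrete sine-Gordon rings. He applies
Schauder's theorem directly to the profile of a wave, prescribing a positive
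velocity and solving for the force. For \eqref{eq:model}, that method would draw
its compactness from the term $v\,\partial_z$, which disappears in the pinned
regime. We prescribe the force, let the profile determine the velocity, and draw
compactness in $z$ from monotonicity. Zero velocity then needs no separate
construction and no limiting procedure.

The individual devices are known. Monotone, possibly discontinuous profiles are
the hull functions of Aubry--Mather theory; their compactness is used by
Mather~\cite{Mat}, and Qin~\cite{Qin} describes both pinned and sliding states
of driven chains by hull functions. Adding a linear term to make a fixed point
map preserve monotone profiles is common in the theory of traveling fronts (see,
for example,~\cite{Ma}). The formulas \eqref{eq:map} and \eqref{eq:energy} for
the velocity have one-dimensional counterparts in~\cite{CDN}. Uniqueness is
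proved by the sliding method~\cite{BN}, as it is in~\cite{DB}.

In Section~\ref{sec:model} we fix the setting and show that weak solutions are
classical. In Section~\ref{sec:stickslip} we construct a stationary or
space-time periodic solution for every force and compare any two such solutions.
This yields the threshold force (Theorem~\ref{thm:threshold}) and the unique
moving solution above it (Theorem~\ref{thm:periodic}). It also shows that the
effective velocity is continuous in $F$, and strictly increasing above the
threshold. Apart from elementary analysis and Fourier series, we use only the
formula for the Poisson kernel and Schauder's theorem.

\section{The interface model}\label{sec:model}

\subsection{Setting}

Let $T^n=\R^n/\Z^n$, $n\ge1$, and let $A=(-\Delta)^{1/2}$ be the operator in the
variable $x\in T^n$ with Fourier multiplier $2\pi|k|$, $k\in\Z^n$. (The factor
$2\pi$, omitted in~\cite{DB}, can be removed by rescaling $t$, $\varphi$
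and~$F$.) Throughout, the heterogeneity satisfies the assumption of~\cite{DB}.

\begin{hypothesis}\label{hyp}
The function $\varphi\colon T^n\times\R\to\R$ is Lipschitz continuous, with
$\varphi(x,y+1)=\varphi(x,y)$ and $\int_{T^n}\int_0^1\varphi\dd y\dd x=0$.
\end{hypothesis}

We fix a Lipschitz constant $L>0$ of $\varphi$ and put $M=\max|\varphi|$. A
\emph{weak solution} is a function $g\in L^2_{\mathrm{loc}}(T^n\times\R)$ that
satisfies \eqref{eq:model} in the sense of distributions. It is \emph{classical}
if $g\in C^1$ and $Ag$ is continuous, and \emph{stationary} if it does not depend
on $t$. It is \emph{space-time periodic} with period $T$ if
\begin{equation}\label{eq:periodic}
g(x,t+T)=g(x,t)+1 .
\end{equation}
A solution with this property that is given only for $t\ge0$ extends by
\eqref{eq:periodic} to all times, so nothing is lost by working on
$T^n\times\R$.

\subsection{Regularity of solutions}

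For $s>0$, the operator $P_s=e^{-sA}$ is convolution with the Poisson kernel
\cite[Chapter~I]{SW},
\[
P_su(x)=\int_{\R^n}p_s(y)\,u(x-y)\dd y,\qquad
p_s(y)=\frac{\gamma_n\,s}{(s^2+|y|^2)^{(n+1)/2}}>0,
\]
where $\gamma_n$ is such that $\int p_s=1$. If $u_t+Au=f$, then integrating the
equation for each Fourier coefficient gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
u(t)=P_{t-a}u(a)+\int_a^tP_{t-s}f(s)\dd s,\qquad a<t.
\end{equation}
For $u\in L^2_{\mathrm{loc}}$ and bounded $f$ it holds for almost all $a$ and
$t$. For continuous $u$ and $f$ it holds everywhere.

Write $[u]_\alpha=\sup_{x\ne x'}|u(x)-u(x')|/|x-x'|^\alpha$ for
$\alpha\in\{0,\frac12\}$. The kernels $\nabla p_s$ and $-\partial_sp_s$ of
$\nabla P_s$ and $AP_s$ have integral zero and are bounded in modulus by
$Cp_s/s$. Hence
\begin{equation}\label{eq:smoothing}
|\nabla P_su(x)|+|AP_su(x)|
\le\frac Cs\int_{\R^n}p_s(y)\,|u(x-y)-u(x)|\dd y
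\le Cs^{\alpha-1}[u]_\alpha .
\end{equation}

\begin{proposition}[Regularity]\label{prop:regularity}
Every weak solution agrees almost everywhere with a classical solution.
\end{proposition}

\begin{proof}
Apply \eqref{eq:duhamel} to $g$ and the bounded function
$f=\varphi(\cdot,g)+F$. The first term on the right is smooth for $t>a$. The
second is continuous in $(x,t)$, since on bounded time intervals it is the
space-time convolution of a bounded function with an integrable kernel.
By \eqref{eq:smoothing} with $\alpha=0$,
\[
|P_su(x)-P_su(x')|\le C[u]_0\min\{1,|x-x'|/s\}
\le C[u]_0\,s^{-1/2}|x-x'|^{1/2},
\]
so the seminorm $[\,\cdot\,]_{1/2}$ of the second term is at most
$C\sqrt{t-a}$. Since $a$ may be taken arbitrarily negative, $g$ has a continuous
representative with $[g(t)]_{1/2}$ locally bounded in $t$. The same is then true
of $f$, because $\varphi$ is bounded and Lipschitz.

By \eqref{eq:smoothing} with $\alpha=\frac12$, we may now apply $\nabla$ and $A$
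under the integral in \eqref{eq:duhamel}, the integrands being bounded by
$C(t-s)^{-1/2}$. By dominated convergence $\nabla g$ and $Ag$ are continuous,
and hence so is $g_t=f-Ag$.
\end{proof}

From now on we need not distinguish between weak and classical solutions.

\section{Stick-slip behavior}\label{sec:stickslip}

We allow every $F\in\R$. A solution of \eqref{eq:model} is called a \emph{wave
with velocity $v$} if either $v=0$ and it is stationary, or $v\ne0$ and it
satisfies \eqref{eq:periodic} with $T=1/v$. In both cases $g-vt$ is bounded.

\subsection{Existence and comparison of waves}

The analogue of \eqref{eq:ode}, written for $h=z+w(x,z)$, is
\begin{equation}\label{eq:profile}
v\,(1+w_z)+Aw=\varphi(x,z+w)+F,\qquad (x,z)\in T^n\times T^1 .
\end{equation}
Any distributional solution with $w,Aw\in L^2$ yields a wave with velocity $v$.
If $v\neq0$, take $g(x,t)=vt+w(x,vt)$. If $v=0$, then \eqref{eq:profile} is an
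identity between $L^2$ functions, and by Fubini's theorem $g=z+w(\cdot,z)$ is a
stationary solution for almost every $z$.

Put $D_\delta w(x,z)=w(x,z+\delta)-w(x,z)$ and $R=M(L+2\pi)/(2\pi)$. We look for
$w$ in the set
\[
K=\Big\{w\in L^2(T^{n+1};\R):\ \int w=0,\quad \ltwo{Aw}\le R,\quad
D_\delta w\ge-\delta\ \text{ for all }\delta>0\Big\}.
\]
The last condition, understood almost everywhere, says that $z+w$ is
nondecreasing in $z$. Let $G_v=(L+v\partial_z+A)^{-1}$ be the operator on
$L^2(T^{n+1})$ with multiplier $(L+2\pi imv+2\pi|k|)^{-1}$, where
$(k,m)\in\Z^n\times\Z$. Comparing Fourier coefficients shows that
\begin{equation}\label{eq:resolvent}
G_vb(\cdot,z)=\int_0^\infty e^{-Ls}P_s\,b(\cdot,z-vs)\dd s .
\end{equation}
For $w\in K$ define
\begin{equation}\label{eq:map}
v=F+\int\varphi(x,z+w),\qquad b=Lw+\varphi(x,z+w)+F-v,\qquad S_F(w)=G_vb .
\end{equation}
A fixed point of $S_F$ solves \eqref{eq:profile} with this value of $v$.

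\begin{proposition}[Existence of waves]\label{prop:existence}
The set $K$ is compact in $L^2$, and $(w,F)\mapsto S_F(w)$ is a continuous map
from $K\times\R$ to $K$. For every $F$, the map $S_F$ has a fixed point, and so
\eqref{eq:model} admits a wave.
\end{proposition}

\begin{proof}
\textit{i) Compactness.} The set $K$ is closed and convex and contains $0$. For
$w\in K$, the function $\delta+D_\delta w$ is nonnegative with integral
$\delta$, so its Fourier coefficients have modulus at most $\delta$. For
$m\ne0$ this reads $|e^{2\pi im\delta}-1|\,|\hat w(k,m)|\le\delta$, and we
choose $\delta=1/(2|m|)$. Together with the other two conditions in $K$, we get
\[
|\hat w(k,m)|\le\frac1{4|m|}\quad(m\ne0),\qquad \hat w(0,0)=0,\qquad
\sum_{|k|\ge N}\sum_m|\hat w(k,m)|^2\le\frac{R^2}{N^2}\quad(N\ge1).
\]
Thus $K$ is bounded, and the Fourier series of its elements have uniformly small
tails in $L^2$: first choose $N$, then truncate in $m$ for the finitely many
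$|k|<N$. Hence $K$ is compact.

\textit{ii) Invariance.} Let $w\in K$. The choice of $v$ gives $\int b=0$, so
$\int G_vb=0$. Since $y\mapsto Ly+\varphi(x,y)$ is nondecreasing and $z+w$ is
nondecreasing in $z$, so is $Lz+b$; that is, $D_\delta b\ge-L\delta$. By
\eqref{eq:resolvent}, $G_v$ preserves order, commutes with $D_\delta$, and maps
the constant $L\delta$ to $\delta$. Therefore $D_\delta G_vb\ge-\delta$.
Finally, $Aw$ contains only modes with $|k|\ge1$, while $AG_v$ annihilates
constants and has a multiplier of modulus at most one. It follows that
\[
\ltwo{AG_vb}\le L\ltwo{G_vAw}+\ltwo{\varphi(x,z+w)}
\le\frac{L}{L+2\pi}\,R+M=R .
\]

\textit{iii) Continuity.} Both $v\in\R$ and $b\in L^2$ are Lipschitz functions
of $(w,F)$. The multiplier of $G_v$ is continuous in $v$ and bounded by $1/L$.
By Parseval's identity and dominated convergence, $G_vb$ is continuous in
$(v,b)$.

Schauder's theorem \cite[Theorem~11.1]{GT} states that a continuous map of a
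nonempty compact convex subset of a Banach space into itself has a fixed point.
By i)--iii) it applies to $S_F$.
\end{proof}

All uniqueness and nonexistence statements will come from the next proposition.

\begin{proposition}[Comparison of waves]\label{prop:comparison}
Let $g_1,g_2$ be waves for forces $F_1\ge F_2$, with velocities $v_1\le v_2$
that are not both zero. Then $F_1=F_2$, $v_1=v_2$, and $g_1$ is a time shift
of~$g_2$.
\end{proposition}

\begin{proof}
We first arrange that $u=g_1-g_2$ vanishes at some point $(x_0,t_0)$ and is
nonnegative for $t\le t_0$. If $v_1<v_2$, then $\min_xu(x,t)\to\pm\infty$ as
$t\to\mp\infty$, and we let $t_0$ be the first zero of this minimum. If
$v_1=v_2\ne0$, then $g_1(x,t+\tau)-g_2(x,t)$ is periodic in $t$. Its minimum
over $(x,t)$ is attained, is continuous in $\tau$, and differs from $v_1\tau$ by
a bounded amount. The minimum therefore vanishes for some $\tau$, and we shift
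$g_1$ by this $\tau$.

For $t\le t_0$ we now have
\[
(\partial_t+A)(e^{Lt}u)
=e^{Lt}\big(Lu+\varphi(x,g_1)-\varphi(x,g_2)+F_1-F_2\big)\ge0 .
\]
By \eqref{eq:duhamel}, for every $a<t_0$,
\[
0=e^{Lt_0}u(x_0,t_0)\ge e^{La}\,\big(P_{t_0-a}u(a)\big)(x_0).
\]
Since $u(a)\ge0$ and the Poisson kernel is positive, $u(a)\equiv0$. So $g_1=g_2$
for all $t<t_0$, which forces $F_1=F_2$ and $v_1=v_2$. Then $u$ is periodic in
$t$, and hence vanishes identically.
\end{proof}

\subsection{Pinned and space-time periodic solutions}

\begin{proposition}[Effective velocity]\label{prop:velocity}
All waves for a given force $F$ have the same velocity $\bar v(F)$. The function
$\bar v$ is nondecreasing and continuous, with $|\bar v(F)-F|\le M$ and
$\bar v(0)=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:comparison}, $F_1\ge F_2$ excludes $v_1<v_2$. Together
with Proposition~\ref{prop:existence}, this shows that $\bar v$ is well defined
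on $\R$ and nondecreasing. Its value is given by \eqref{eq:map} at any fixed
point of $S_F$, whence $|\bar v(F)-F|\le M$.

Let $F_j\to F$, and let $w_j\in K$ be a fixed point of $S_{F_j}$. Every
subsequence of $(w_j)$ has a further subsequence that converges to a fixed point
of $S_F$, and along it $\bar v(F_j)\to\bar v(F)$ by \eqref{eq:map}. Thus
$\bar v$ is continuous.

Finally, suppose that $v=\bar v(F)\ne0$, and let $w$ be a fixed point of $S_F$.
It is $C^1$ by Proposition~\ref{prop:regularity}. Multiply \eqref{eq:profile} by
$1+w_z$ and integrate over $T^{n+1}$. We have $\int Aw=0$. Also
$\int w_z\,Aw=0$, since this integral is real and, by Parseval's identity,
purely imaginary. The substitution $y=z+w(x,z)$ gives
\[
\int_0^1\varphi(x,z+w)(1+w_z)\dd z=\int_0^1\varphi(x,y)\dd y,
\]
whose integral over $x$ is zero by Hypothesis~\ref{hyp}. What remains is
\begin{equation}\label{eq:energy}
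F=v\int(1+w_z)^2=v\,\Big(1+\int w_z^2\Big)\ne0 .
\end{equation}
Hence $\bar v(0)=0$.
\end{proof}

The two theorems of Dondl and Bhattacharya can now be read off. Only forces
$F\ge0$ are considered in~\cite{DB}, so the lower threshold $F_*$ does not
appear there.

\begin{theorem}[Threshold force]\label{thm:threshold}
Under Hypothesis~\ref{hyp} there are real numbers $F_*\le0\le F^*$ such that
\eqref{eq:model} has a classical stationary solution if $F_*\le F\le F^*$, and
no stationary solution, even a weak one, otherwise.
\end{theorem}

\begin{proof}
Stationary solutions are the waves with velocity zero, so one exists if and only
if $\bar v(F)=0$. By Proposition~\ref{prop:velocity}, the zero set of $\bar v$
is a compact interval $[F_*,F^*]$ containing $0$.
\end{proof}

\begin{theorem}[Motion above the threshold]\label{thm:periodic}
Under Hypothesis~\ref{hyp}, for each $F>F^*$ there is exactly one
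$T=T(F)\in(0,\infty)$ for which \eqref{eq:model} has a solution satisfying
$g(x,t+T)=g(x,t)+1$. This solution is classical and unique up to a shift in
time. Moreover, $1/T(F)$ is continuous and strictly increasing, and tends to
zero as $F\searrow F^*$.
\end{theorem}

\begin{proof}
For $F>F^*$ we have $\bar v(F)>0$. The solutions in question are the waves with
velocity $1/T$, so one exists if and only if $T=1/\bar v(F)$. It is classical by
Proposition~\ref{prop:regularity}, and unique up to a time shift by
Proposition~\ref{prop:comparison}. That proposition also shows that different
forces cannot have the same nonzero velocity. The remaining assertions follow
because $\bar v$ is continuous and nondecreasing with $\bar v(F^*)=0$.
\end{proof}

\end{document}
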